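\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Self-Orthogonal Codes from Arbitrary Vectorial Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Wei, Fu and Li obtained $p^t$-ary self-orthogonal codes from preimage sets of functions $F:\F_p^n\to\F_p^m$ that are vectorial dual-bent, weakly regular and homogeneous. We remove these three hypotheses and find the exact range of parameters. Apart from two-dimensional codes in characteristic two, which we treat separately, all preimage sets of all vectorial bent functions give self-orthogonal codes if and only if $n-2m$ is at least $4$, $3$, $2$, $1$ for $p=2$, $p=3$, $p=5$, $p\geq7$, respectively. For functions with weakly regular components, the exact condition is $(p-1)(n-2m)\geq4$. For vectorial bent functions in general, we also find the exact range in which all products of $k$ codewords have coordinate sum zero, for every $k$. When $m<n/2$ and $t=1$, we give a necessary and sufficient condition for each individual code to be self-orthogonal. The codes lead to LCD codes and quantum codes that are at least almost optimal.
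\end{abstract}

\section{Introduction}
Let $q=p^t$ with $p$ prime. A linear code over $\F_q$ is \emph{self-orthogonal} if it is contained in its dual. Such codes are the usual starting point for building quantum codes, and they also yield linear complementary dual (LCD) codes. One way to obtain them is to evaluate all affine functions on a set $D_{F,I}=F^{-1}(I)$, where $F:\F_p^n\to\F_p^m$ is highly nonlinear.

Heng, Li and Liu \cite{HLL} and Li and Heng \cite{LH} did this for homogeneous weakly regular bent functions, and X.~Wang and Heng \cite{WH} for two classes of quadratic forms. Wang, Wei, Fu and Li \cite{WWFL} gave a common framework, based on vectorial dual-bent functions satisfying one of three lists of hypotheses, called Conditions I--III. Each list requires weakly regular components with prescribed signs, a prescribed form of the duals, and homogeneity of $F$. Later work has treated certain non-weakly regular plateaued functions \cite{WWF}, defining sets invariant under a group of scalars \cite{PWH}, and further divisibility criteria \cite{HX}. To our knowledge, it has not been determined when bentness alone forces self-orthogonality.

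In this paper we answer this question for all $p,t,n,m$. The answer depends on
\[
\Delta=\tfrac12(p-1)(n-2m).
\]
For every vectorial bent $F$ and every $I$, the code is self-orthogonal if $\Delta\geq3$. It is also self-orthogonal if $\Delta=2$ and the components of $F$ are weakly regular, which always holds for $p=2$. We show by explicit constructions that neither range can be enlarged, except for codes of dimension two in characteristic two (Theorem \ref{th:class}). The same theorem settles the question for products of any number of codewords. In the borderline cases $\Delta\in\{1,2\}$ we characterize self-orthogonality over $\F_p$ by the signs and the duals of the components (Corollary \ref{co:iff}).

Our starting point is the principle that divisibility of a Walsh transform bounds an algebraic degree. It was used by Canteaut and Videau \cite{CV} for compositions in characteristic two, by Hou \cite{Hou} for $p$-ary bent functions, and by Beierle and Beyne \cite{BB} for compositions with planar functions. The first inequality of Theorem \ref{th:bound} is the analogue of their bounds for vectorial bent functions. The exact range needs, in addition, a description of the first sums that can be nonzero, and extremal functions for all $(n,m)$.

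Section II collects the background. Section III proves self-orthogonality and gives the parameters of the codes. Section IV shows that the range is exact. Section V compares the results with earlier ones, Section VI gives LCD codes and quantum codes, and Section VII concludes. The extremal functions are constructed in the Appendix.

\section{Preliminaries}

\subsection{Notations}
\begin{itemize}
\item $V_r$ is an $r$-dimensional $\F_p$-space with a non-degenerate inner product $\langle\,,\rangle$. On $\F_{p^r}$ we take $\langle a,b\rangle=Tr_1^r(ab)$.
\item We assume $t\mid n$, and identify $V_n$ with $\F_q^{n/t}$, with $\langle a,x\rangle=Tr_1^t(a\cdot x)$, when forming $q$-ary codes.
\item $\zeta$ is a primitive complex $p$-th root of unity, $\pi=\zeta-1$, and $\nu$ is the $\pi$-adic valuation on $\mathbb{Z}[\zeta]$. Thus $\nu(p)=p-1$, $\mathbb{Z}[\zeta]/(\pi)=\F_p$, and $\zeta^j\equiv1+j\pi\pmod{\pi^2}$.
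\item $\delta_A$ is the indicator function of $A$, and $\delta_a=\delta_{\{a\}}$.
\item For $F:V_n\to V_m$, put $D_{F,I}=\{x:F(x)\in I\}$ and $D_{F,i}=D_{F,\{i\}}$.
\item For $g:V_r\to\mathbb{Z}$, put $\widehat g(w)=\sum_z g(z)\zeta^{-\langle w,z\rangle}$.
\item For odd $p$, $\eta_r$ is the quadratic character of $\F_{p^r}$, with $\eta_r(0)=0$. An element $u$ has $1+\eta_r(u)$ square roots.
\item For an exponent vector $e$, put $|e|=\sum e_j$, $e!=\prod e_j!$ and $z^e=\prod z_j^{e_j}$.
\item Affine maps are $\F_p$-affine unless stated otherwise.
\end{itemize}

\subsection{Some results on vectorial bent functions}
The Walsh transform of $f:V_n\to\F_p$ is $W_f(a)=\sum_x\zeta^{f(x)-\langle a,x\rangle}$, and $f$ is \emph{bent} if $|W_f(a)|=p^{n/2}$ for all $a$. Put $\omega_n=2^{n/2}$ if $p=2$, and $\omega_n=\big(\sqrt{(-1)^{(p-1)/2}p}\,\big)^n$ if $p$ is odd. Then $\nu(\omega_n)=(p-1)n/2$.

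\begin{proposition}[\cite{KSW}]\label{pr:walsh}
If $f$ is bent, then $W_f(a)=\varepsilon_f(a)\,\omega_n\,\zeta^{f^*(a)}$, where $f^*:V_n\to\F_p$ and $\varepsilon_f(a)\in\{\pm1\}$. For $p=2$ we take $\varepsilon_f=1$.
\end{proposition}

The function $f^*$ is the \emph{dual} of $f$, and $f$ is \emph{weakly regular} if $\varepsilon_f$ is constant. Standard weakly regular examples are $Tr_1^r(\gamma x^2)$ for odd $p$, and the Maiorana--McFarland functions $Tr_1^r(\gamma x\sigma(y))$, where $\gamma\neq0$ and $\sigma$ permutes $\F_{p^r}$.

A function $F:V_n\to V_m$ is \emph{vectorial bent} if all components $F_c=\langle c,F\rangle$, $c\neq0$, are bent. We call $F$ \emph{weakly regular} if each $F_c$ is; the sign may depend on $c$. Both properties are preserved by affine permutations of $V_n$. If the duals $(F_c)^*$ are, in some order, the components of a vectorial bent function $F^*:V_n\to V_m$, then $F$ is \emph{vectorial dual-bent} \cite{CMP18}. Vectorial bent functions exist exactly when $m\leq n$ for odd $p$, and when $n$ is even and $m\leq n/2$ for $p=2$ \cite{Ny}. We call these pairs $(n,m)$ \emph{admissible}. For them $\Delta$ is an integer.

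\subsection{Some results on linear codes}
For $D\subseteq V_n$, let
\begin{equation}\label{eq:code}
C_D=\{c_{\alpha,\beta}=(\alpha\cdot x+\beta)_{x\in D}:\alpha\in\F_q^{n/t},\ \beta\in\F_q\}.
\end{equation}
For $D=D_{F,I}$ this is the code of \cite[Eq.~(1)]{WWFL}, since the trace forms used there run over all $\F_q$-linear forms.

A code is \emph{$k$-orthogonal} if the coordinatewise product of any $k$ codewords has coordinate sum zero. So $2$-orthogonal means self-orthogonal. The code $C_D$ is $k$-orthogonal if and only if every monomial over $\F_q$ of degree at most $k$ has sum zero on $D$.

A code of minimum distance $d$ is \emph{optimal} (resp., \emph{at least almost optimal}) if no code of the same length and dimension has distance at least $d+1$ (resp., $d+2$). The next two statements are also recalled in \cite[Section II]{WWFL}.

\begin{proposition}[Hamming bounds, see \cite{KKKS} for the quantum case]\label{pr:hamming}
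An $[N,K,d]_q$ code with $d\geq5$ satisfies $q^{N-K}\geq\binom N2(q-1)^2$. A pure $[[N,K,d]]_q$ quantum code with $d\geq5$ satisfies $q^{N-K}\geq\binom N2(q^2-1)^2$.
\end{proposition}

\begin{proposition}[Steane construction \cite{Ha}]\label{pr:steane}
Let $C_j$ be $[N,K_j,d_j]_q$ codes with $C_1^\perp\subseteq C_1\subseteq C_2$ and $K_2\geq K_1+2$. Then there is a pure $[[N,K_1+K_2-N,\min\{d_1,\lceil\frac{q+1}{q}d_2\rceil\}]]_q$ quantum code.
\end{proposition}

\subsection{Some results on polynomial functions}
Every $g:V_r\to\F_p$ is given by a unique \emph{reduced} polynomial, that is, one with all exponents at most $p-1$. Its total degree is $\deg g$, with $\deg0=-\infty$. The \emph{algebraic degree} of a map into $\F_q$ is the largest degree of its $\F_p$-coordinates. The following facts about generalized Reed--Muller codes are classical; see \cite{AK}, and \cite{De,Sin} for (ii).

\begin{proposition}\label{pr:rm}
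Let $g:V_r\to\F_p$ be nonzero.

$\mathrm{(i)}$ The least degree of a function $P$ with $\sum_zg(z)P(z)\neq0$ is $r(p-1)-\deg g$.

$\mathrm{(ii)}$ As $T$ runs over the affine permutations of $V_r$, the functions $g\circ T$ span the space of all functions of degree at most $\deg g$.

$\mathrm{(iii)}$ A monomial $\prod X_j^{e_j}$ over $\F_q$ with $0\leq e_j\leq q-1$ has algebraic degree $\sum s_p(e_j)$, where $s_p$ is the sum of the $p$-ary digits. In particular, $\eta_r(u)=u^{(p^r-1)/2}$ has degree $r(p-1)/2$.
\end{proposition}

We will use (i) and (ii) together in the following form.

\begin{proposition}\label{pr:pair}
Let $f,g$ be $\F_p$-valued functions on two $r$-dimensional $\F_p$-spaces, with $\deg f+\deg g\geq r(p-1)$. Then $\sum_uf(u)g(T(u))\neq0$ for some affine bijection $T$ between the spaces.
\end{proposition}

For $D\subseteq V_r$, define
\[
\rho(D)=\min\Big\{\deg P:\ P:V_r\to\F_p,\ \sum_{x\in D}P(x)\neq0\Big\}=r(p-1)-\deg\delta_D,
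\]
with $\rho(\emptyset)=\infty$. Note that $\rho(D)=0$ if and only if $p\nmid|D|$. Finally, let
\[
\kappa(k)=\max\Big\{\sum_{j=1}^{n/t}s_p(e_j):\ 0\leq e_j\leq q-1,\ \sum_je_j\leq k\Big\}.
\]
Then $\kappa(k)\leq k$, with equality if $k\leq(p-1)n/t$. In particular, $\kappa(2)=2$ unless $(p,t)=(2,n)$, in which case $\kappa(2)=1$.

\section{Self-orthogonal codes from arbitrary vectorial bent functions}

\subsection{Some lemmas}
The first lemma reduces orthogonality over $\F_q$ to the number $\rho(D)$, which does not depend on $t$.

\begin{lemma}\label{le:code}
Let $D\subseteq V_n$ and $k\geq1$.

$\mathrm{(i)}$ If $\rho(D)>\kappa(k)$, then $C_D$ is $k$-orthogonal. If $\rho(D)\geq3$, then $C_D$ is self-orthogonal for every Galois inner product $\sum_xc_x(c'_x)^{p^j}$, including the Hermitian one.

$\mathrm{(ii)}$ If $\rho(D)\leq\kappa(k)$, then $C_{T(D)}$ is not $k$-orthogonal for some affine permutation $T$ of $V_n$. When $t=1$, one can take $T$ to be the identity.
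\end{lemma}

\begin{proof}
(i) A monomial over $\F_q$ of degree at most $k$ has algebraic degree at most $\kappa(k)$, so each of its coordinates has sum zero on $D$. The function $(\alpha\cdot x+\beta)(\alpha'\cdot x+\beta')^{p^j}$ is a product of two $\F_p$-affine maps, so it has algebraic degree at most $2$.

(ii) Choose a monomial $R$ of degree at most $k$ with a coordinate $g$ of degree $\kappa(k)$. Since $\deg\delta_D+\deg g\geq n(p-1)$, Proposition \ref{pr:pair} gives $T$ with $\sum_{x\in D}g(T(x))\neq0$. Hence $R$ has nonzero sum on $T(D)$. For $t=1$ the claim is the definition of $\rho$.
\end{proof}

The second lemma is a form of the divisibility principle that keeps track of the leading terms.

\begin{lemma}\label{le:mom}
Let $g:\F_p^r\to\mathbb{Z}$, where $\F_p^r$ has the dot product. Let $h\geq0$ be an integer with $\nu(\widehat g(w))\geq h$ for all $w$, and put $\theta(w)=\pi^{-h}\widehat g(w)\bmod\pi$. Then $\deg\theta\leq h$, and for every reduced monomial $z^e$ we have, in $\F_p$,
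\[
\sum_zg(z)z^e=\begin{cases}0,&\text{if }|e|<h,\\(-1)^h\,e!\,\theta_e,&\text{if }|e|=h,\end{cases}
\]
where $\theta_e$ is the coefficient of $w^e$ in $\theta$.
\end{lemma}

\begin{proof}
Represent each $z_j$ in $\{0,\dots,p-1\}$. For $e\in\{0,\dots,p-1\}^r$, put $M_e=\sum_zg(z)\prod_j\binom{z_j}{e_j}\in\mathbb{Z}$. The binomial theorem gives
\[
\widehat g(w)=\sum_eM_e\,\pi^{|e|}\prod_j\Big(\frac{\zeta^{-w_j}-1}{\pi}\Big)^{e_j},\qquad\frac{\zeta^{-w_j}-1}{\pi}\equiv-w_j\pmod\pi .
\]
We may assume $g\neq0$, so that $\mu=\min_e(\nu(M_e)+|e|)$ is finite. Modulo $\pi$, the function $\pi^{-\mu}\widehat g$ is given by the reduced polynomial $\sum_eM_e\pi^{|e|-\mu}(-w)^e$. This polynomial is nonzero, so it is nonzero at some $w$. Thus $\mu\geq h$.

It follows that $p\mid M_e$ for $|e|<h$, and that
\[
\theta(w)\equiv\sum_{|e|\leq h}M_e\pi^{|e|-h}(-w)^e\pmod\pi .
\]
Since $z^e-e!\prod_j\binom{z_j}{e_j}$ is a linear combination of such binomial products of smaller degree, the lemma follows.
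\end{proof}

The lemma applies to any inner product after choosing a pair of dual bases. Note also that $e!\neq0$ in $\F_p$.

\subsection{Self-orthogonal codes constructed from vectorial bent functions}

\begin{theorem}\label{th:bound}
Let $F:V_n\to V_m$ be vectorial bent and let $I\subseteq V_m$ be nonempty. Then
\[
\rho(D_{F,I})\geq\Delta+\rho(I).
\]
The inequality is strict if $F$ is weakly regular and $\Delta+\rho(I)\geq1$. In particular, $C_{D_{F,I}}$ is self-orthogonal for every $t\mid n$ if $\Delta\geq3$, or if $\Delta=2$ and $F$ is weakly regular.
\end{theorem}

\begin{proof}
Let $g$ be the indicator of the graph $\{(x,F(x))\}\subseteq V_n\times V_m$, and let $h=(p-1)n/2$. We have $\widehat g(a,0)=p^n\delta_0(a)$, and $\widehat g(a,c)=W_{F_{-c}}(a)$ for $c\neq0$. By Proposition \ref{pr:walsh}, Lemma \ref{le:mom} applies with
\[
\theta(a,0)=0,\qquad\theta(a,c)=u\,\varepsilon_{F_{-c}}(a)\quad(c\neq0),
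\]
where $u\in\F_p^*$ is a constant. For nonzero $P:V_n\to\F_p$,
\[
\sum_{x\in D_{F,I}}P(x)=\sum_{x,y}g(x,y)P(x)\delta_I(y).
\]
The function $P(x)\delta_I(y)$ has degree $\deg P+m(p-1)-\rho(I)$. This is less than $h$ when $\deg P<\Delta+\rho(I)$, and the sum is then zero.

Now let $F$ be weakly regular and $\deg P=\Delta+\rho(I)\geq1$. Every monomial $x^ey^{e'}$ of degree $h$ in $P(x)\delta_I(y)$ has $e\neq0$. Since $\theta$ does not depend on $a$, its coefficient of $a^ec^{e'}$ is zero. So the sum vanishes again. The last assertion follows from Lemma \ref{le:code}.
\end{proof}

Theorem \ref{th:bound} also applies when $m\geq n/2$, provided that $\rho(I)$ is large enough. For $m<n/2$, we next decide exactly when the first possible sums are nonzero. Define functions $V_n\to\F_p$ by
\[
E(a)=\sum_{c\neq0}\varepsilon_{F_c}(a),\qquad G_I(a)=\sum_{i\in I}\sum_{c\neq0}\varepsilon_{F_c}(a)\big((F_c)^*(a)-\langle c,i\rangle\big).
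\]
If $F$ is weakly regular, then $E$ is constant and $G_I$ differs from $|I|\sum_{c\neq0}\varepsilon_{F_c}(F_c)^*$ by a constant.

\begin{theorem}\label{th:exact}
Let $F:V_n\to V_m$ be vectorial bent with $m<n/2$, let $I\neq\emptyset$, and put $D=D_{F,I}$.

$\mathrm{(i)}$ We have $\deg(|I|E)\leq\Delta$, with equality if and only if $\rho(D)=\Delta$.

$\mathrm{(ii)}$ Suppose that $|I|E$ is constant. Then $\rho(D)\geq\Delta+1$ and $\deg G_I\leq\Delta+1$. Moreover, $\rho(D)=\Delta+1$ if and only if $\deg G_I=\Delta+1$.
\end{theorem}

\begin{proof}
By orthogonality of characters,
\begin{equation}\label{eq:fourier}
\widehat{\delta_D}(a)=p^{n-m}|I|\delta_0(a)+p^{-m}\sum_{c\neq0}\widehat{\delta_I}(c)W_{F_c}(a).
\end{equation}
We have $\nu(p^{-m}\omega_n)=\Delta\geq1$. Also $\nu(p^{n-m})=\Delta+(p-1)n/2\geq\Delta+2$, because $n\geq3$, and $n\geq4$ if $p=2$. Let $\widetilde E(a)\in\mathbb{Z}$ be the sum defining $E(a)$, before reduction modulo $p$. Proposition \ref{pr:walsh} and $\zeta^j\equiv1+j\pi\pmod{\pi^2}$ give
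\begin{equation}\label{eq:cong}
\widehat{\delta_D}(a)\equiv p^{-m}\omega_n\big(|I|\widetilde E(a)+\pi G_I(a)\big)\pmod{\pi^{\Delta+2}}.
\end{equation}

(i) Apply Lemma \ref{le:mom} to $\delta_D$ with $h=\Delta$. By (\ref{eq:cong}), $\theta$ is a nonzero constant times $|I|E$. Some monomial of degree $\Delta$ has nonzero sum on $D$ exactly when $\deg\theta=\Delta$.

(ii) The integer $|I|(\widetilde E(a)-\widetilde E(0))$ is zero if $p=2$. For odd $p$ it is divisible by $p$, and hence by $\pi^2$. Put $g=\delta_D-|D|\delta_0$. Then
\[
\widehat g(a)=\widehat{\delta_D}(a)-\widehat{\delta_D}(0)\equiv p^{-m}\omega_n\pi\,\big(G_I(a)-G_I(0)\big)\pmod{\pi^{\Delta+2}}.
\]
So Lemma \ref{le:mom} applies to $g$ with $h=\Delta+1$, and $\theta$ is a nonzero constant times $G_I-G_I(0)$. By (\ref{eq:cong}), $p$ divides $|D|=\widehat{\delta_D}(0)$. Hence $g\equiv\delta_D\pmod p$, and the assertions follow as in (i).
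\end{proof}

\begin{corollary}\label{co:iff}
Let $F$ be vectorial bent with $m<n/2$, and let $I\neq\emptyset$. For $t=1$, the code $C_{D_{F,I}}$ is self-orthogonal if and only if one of the following holds:
\begin{itemize}
\item $\Delta\geq3$;
\item $\Delta=2$ and $|I|E$ is constant;
\item $\Delta=1$, $|I|E$ is constant, and $G_I$ is affine.
\end{itemize}
Each of these conditions is sufficient for every $t\mid n$.
\end{corollary}

\begin{proof}
By Lemma \ref{le:code}, we have to decide when $\rho(D_{F,I})\geq3$. For $\Delta\neq2$ this is immediate from Theorems \ref{th:bound} and \ref{th:exact}. For $\Delta=2$ the condition is that $|I|E$ is affine. If $p=2$, then $E$ is constant. Otherwise $(p,n-2m)$ is $(3,2)$ or $(5,1)$, so $\omega_n$ is real. From $W_{F_{-c}}(-a)=\overline{W_{F_c}(a)}$ we then get $E(-a)=E(a)$. An even affine function in odd characteristic is constant.
\end{proof}

\begin{corollary}\label{co:dual}
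Let $p=2$ and $2\leq m<n/2$. If $F$ is any vectorial dual-bent function, then $C_{D_{F,I}}$ is $(\frac n2-m+1)$-orthogonal for all $I$ and all $t\mid n$. In particular, it is self-orthogonal.
\end{corollary}

\begin{proof}
Since $m\geq2$, we have $\sum_{c\neq0}(F_c)^*=\langle\sum_{c\neq0}c,F^*\rangle=0$. So $G_I$ is constant, and $\rho(D_{F,I})\geq\Delta+2$ by Theorem \ref{th:exact}.
\end{proof}

We turn to the parameters of the codes. The hypothesis $p^{n-2m}\geq4$ below holds whenever $\Delta\geq2$.

\begin{theorem}\label{th:par}
Let $F:V_n\to V_m$ be vectorial bent with $p^{n-2m}\geq4$, and let $I\neq\emptyset$. Put $N=|D_{F,I}|$ and
\[
\Lambda=p^{\frac n2-m}\sqrt{(p^m-1)|I|(p^m-|I|)}.
\]
Then $\big|N-p^{n-m}|I|\big|\leq\Lambda$, and $C_{D_{F,I}}$ is an $[N,\frac nt+1,d]_q$ code with $d\geq\frac{q-1}{q}(N-\Lambda)>0$. Its dual has distance at least $3$, and at least $4$ if $q=2$. If $\Delta\geq2$, then the dual is at least almost optimal, and it is optimal when $q=2$.
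\end{theorem}

\begin{proof}
Write $D=D_{F,I}$. By Parseval's identity, $\sum_{c\neq0}|\widehat{\delta_I}(c)|^2=|I|(p^m-|I|)$. By the Cauchy--Schwarz inequality, the second term of (\ref{eq:fourier}) has absolute value at most $\Lambda$. Taking $a=0$ gives the estimate for $N$. For $\alpha\neq0$, the number of zero coordinates of $c_{\alpha,\beta}$ is
\[
\frac1q\sum_{z\in\F_q}\zeta^{-Tr_1^t(z\beta)}\widehat{\delta_D}(z\alpha)\leq\frac{N+(q-1)\Lambda}{q}.
\]
Put $\tau=p^{n/2-m}\geq2$. Since $\Lambda\leq\tau(p^m-1)|I|$, we have
\[
N-\Lambda\geq\tau|I|(p^{n/2}-2p^m+2)>0,\qquad N\geq p^{n/2}(\tau-1)+\tau .
\]
This proves the dimension and the bound on $d$.

The columns $(x,1)^T$, $x\in D$, of a generator matrix are pairwise independent, so the dual distance is at least $3$. For $q=2$ it is even, because $\mathbf1\in C_D$.

Let $\Delta\geq2$. Then $\tau\geq4$, $\tau\geq3$, $\tau\geq\sqrt5$ for $p=2$, $p=3$, $p\geq5$, respectively. In each case $(\tau-1)^2(q-1)^2\geq2q$. Therefore
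\begin{equation}\label{eq:ham}
\binom N2(q-1)^2>\frac12p^n(\tau-1)^2(q-1)^2\geq q^{\frac nt+1}.
\end{equation}
By Proposition \ref{pr:hamming}, no $[N,N-\frac nt-1]_q$ code has distance at least $5$.
\end{proof}

The bound on $d$ is attained by the codes of \cite[Theorem 1]{WWFL} with $\varepsilon=1$, $|I|=1$ and $F(0)\notin I$; see Table 1 there.

\begin{example}\label{ex:bin}
Let $p=2$, $t=1$, $n=6$, $m=2$. Define $F(x,y)=(Tr_1^3(uxy),Tr_1^3(wxy))$ on $\F_8\times\F_8$, where $u,w$ are linearly independent over $\F_2$. The sum of the three duals is $Tr_1^3(\gamma xy)$, where
\[
\gamma=\frac1u+\frac1w+\frac1{u+w}=\frac{u^2+uw+w^2}{uw(u+w)}.
\]
Here $\gamma\neq0$, because $\F_4\not\subseteq\F_8$. By Corollary \ref{co:iff}, $C_{D_{F,I}}$ is self-orthogonal exactly when $|I|$ is even. So the dual-bent hypothesis cannot be dropped from Corollary \ref{co:dual}.
\end{example}

\section{The exact range of self-orthogonality}

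\subsection{Some lemmas}
The following lemmas provide the extremal functions. Their proofs are in the Appendix.

\begin{lemma}\label{le:quad}
Let $p$ be odd.

$\mathrm{(i)}$ If $m\leq n\leq2m$, there is a weakly regular vectorial bent $F:V_n\to V_m$ with $\rho(D_{F,0})=0$.

$\mathrm{(ii)}$ If $p=3$ and $n=2m+1$, there is a weakly regular vectorial bent $F:V_n\to V_m$ with $\rho(D_{F,0})\leq2$.
\end{lemma}

\begin{lemma}\label{le:mm}
Let $p$ be any prime, let $n>2m$ be even, and let $\emptyset\neq I\subsetneq V_m$. There is a weakly regular vectorial bent $F:V_n\to V_m$ with $\rho(D_{F,I})\leq\Delta+\rho(I)+1$.
\end{lemma}

\begin{lemma}\label{le:nwr}
Let $p$ be odd and $n>2m$. There is a vectorial bent $F:V_n\to V_m$ with $\rho(D_{F,0})\leq\Delta$.
\end{lemma}

By Theorem \ref{th:bound}, the functions in Lemma \ref{le:nwr} are necessarily non-weakly regular, even when $n=2m+1$.

\subsection{The parameters for which all codes are self-orthogonal}

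\begin{theorem}\label{th:min}
Let $(n,m)$ be admissible. The minimum of $\rho(D_{F,I})$ over all vectorial bent $F:V_n\to V_m$ and all $I\subseteq V_m$ is
\[
\rho_{\min}=\begin{cases}0,&\text{if }n\leq2m,\\ \Delta,&\text{if }n>2m\text{ and }p\text{ is odd},\\ \Delta+1,&\text{if }n>2m\text{ and }p=2.\end{cases}
\]
Over weakly regular $F$, the minimum is $0$ if $n\leq2m$. It is $\Delta+1$ if $n>2m$ and either $n$ is even or $(p,n)=(3,2m+1)$.
\end{theorem}

\begin{proof}
The lower bounds come from Theorem \ref{th:bound}. If $p=2$ and $n=2m$, then (\ref{eq:fourier}) gives $|D_{F,0}|=2^m+\sum_{c\neq0}(-1)^{(F_c)^*(0)}$. This is odd for every $F$, so $\rho(D_{F,0})=0$. The remaining upper bounds are Lemmas \ref{le:quad}--\ref{le:nwr}, with $I=\{0\}$.
\end{proof}

\begin{theorem}\label{th:class}
Let $(n,m)$ be admissible and $t\mid n$.

$\mathrm{(i)}$ For $k\geq1$, the code $C_{D_{F,I}}$ is $k$-orthogonal for every vectorial bent $F:V_n\to V_m$ and every $I$ if and only if $\kappa(k)<\rho_{\min}$.

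$\mathrm{(ii)}$ Let $(p,t)\neq(2,n)$. The code is self-orthogonal for every vectorial bent $F$ and every $I$ if and only if $(p-1)(n-2m)>4$, or $p=2$ and $n-2m=4$.

$\mathrm{(iii)}$ Let $(p,t)\neq(2,n)$. The code is self-orthogonal for every weakly regular vectorial bent $F$ and every $I$ if and only if $(p-1)(n-2m)\geq4$.

$\mathrm{(iv)}$ Let $(p,t)=(2,n)$. The code is self-orthogonal for every vectorial bent $F$ and every $I$ if and only if $m<n/2$.
\end{theorem}

\begin{table}[h]\centering
\caption{The exact ranges in Theorem \ref{th:class} (ii) and (iii)}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
Class of $F$&$p=2$&$p=3$&$p=5$&$p\geq7$\\\hline
vectorial bent&$n\geq2m+4$&$n\geq2m+3$&$n\geq2m+2$&$n\geq2m+1$\\
weakly regular vectorial bent&$n\geq2m+4$&$n\geq2m+2$&$n\geq2m+1$&$n\geq2m+1$\\\hline
\end{tabular}
\end{table}

\begin{proof}
For an affine permutation $T$ we have $T(D_{F,I})=D_{F\circ T^{-1},I}$, and $F\circ T^{-1}$ is in the same class as $F$. So (i) follows from Lemma \ref{le:code} and Theorem \ref{th:min}. Parts (ii) and (iv) are the case $k=2$, with $\kappa(2)=2$ and $\kappa(2)=1$, respectively.

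In (iii), sufficiency is Theorem \ref{th:bound}. Suppose $\Delta\leq1$. Then $n\leq2m$, or $(p,n)=(2,2m+2)$, or $(p,n)=(3,2m+1)$. In each case Theorem \ref{th:min} gives a weakly regular $F$ and a set $I$ with $\rho(D_{F,I})\leq2$. Now apply Lemma \ref{le:code} (ii).
\end{proof}

\begin{example}\label{ex:five}
Let $p=5$, $t=1$, $n=3$, $m=1$, so that $\Delta=2$. The function
\[
F(x_1,x_2,y)=x_1^2+3x_2^2-(y+2x_1x_2)^2
\]
has the form (\ref{eq:semi}) below, with $\F_{25}=\F_5(\sqrt3)$, and so is bent. Put $v=x_1^2+3x_2^2$ and $s=2x_1x_2$. Then $|D_{F,0}|=25$ and
\[
\sum_{D_{F,0}}y^2=\sum_{x_1,x_2}(1+\eta_1(v))(v+s^2)=4\quad\text{in }\F_5 .
\]
So $C_{D_{F,0}}$ is not self-orthogonal, whereas every weakly regular bent function on $\F_5^3$ gives only self-orthogonal codes.
\end{example}

For $p=2$ and $n=2m$, every vectorial bent function has a preimage set of odd size. One might expect every individual function with $n\leq2m$ to fail in odd characteristic too. This is false.

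\begin{theorem}\label{th:half}
Let $p\geq7$ with $p\equiv3\pmod4$. Let $r\geq4$ be even, $n=4r$ and $m=2r$. Choose $\gamma\in\F_{p^n}$ such that $\iota=\gamma^{p^r-1}$ has order $4$, and define
\[
F(x)=\big(Tr_r^n(x^2),\,Tr_r^n(\gamma x^2)\big)\in\F_{p^r}^2 .
\]
Then $F$ is vectorial bent, and $C_{D_{F,I}}$ is self-orthogonal for all $I$ and all $t\mid n$.
\end{theorem}

\begin{proof}
Since $p^r\equiv1\pmod4$, such a $\gamma$ exists and $\iota\in\F_{p^r}$. Also $\gamma\notin\F_{p^r}$, so each component has the form $Tr_1^n(bx^2)$ with $b\neq0$. It suffices to prove $\rho(D_{F,i})\geq3$ for each $i=(i_1,i_2)$.

Put $z_j=x^{p^j}$ for $j\in\mathbb{Z}/n$. For $0\leq j<r$, call $\{z_{j+lr}:0\leq l\leq3\}$ the $j$-th block, and put
\[
A_j=\sum_{l=0}^3z_{j+lr}^2,\qquad B_j=\gamma^{p^j}\sum_{l=0}^3\iota^{lp^j}z_{j+lr}^2 .
\]
These are the $p^j$-th powers of the two coordinates of $F(x)$. Hence
\[
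\delta_i(F(x))=\Big(1-\prod_{j<r}(A_j-i_1^{p^j})^{p-1}\Big)\Big(1-\prod_{j<r}(B_j-i_2^{p^j})^{p-1}\Big).
\]
A function of degree at most $2$ is an $\F_{p^n}$-linear combination of monomials $Z$ of degree at most $2$ in the $z_j$. The product $Z\,\delta_i(F(x))$ has total degree at most $n(p-1)+2$, which is less than $(n+1)(p-1)$.

The sum of $z^e$ over $x\in\F_{p^n}$ is zero unless $\sum e_jp^j$ is a positive multiple of $p^n-1$. In that case, repeated replacements $z_j^p\mapsto z_{j+1}$ lead to $\prod z_j^{p-1}$, and each replacement lowers the degree by $p-1$. So the only monomial that can contribute is $\prod z_j^{p-1}$ itself. We show that its coefficient in $Z\,\delta_i(F(x))$ is zero.

Each of the four terms of $Z\,\delta_i(F(x))$ factors over the blocks. Since $r\geq3$, some block $j$ does not occur in $Z$. By degree, the coefficient of $\prod_lz_{j+lr}^{p-1}$ in the factor for this block is either zero or its coefficient in $(A_jB_j)^{p-1}$. The cyclic shift of the block fixes this monomial and $A_j$, and multiplies $B_j$ by an element of order $4$. As $p-1\equiv2\pmod4$, it multiplies $(A_jB_j)^{p-1}$ by $-1$. So this coefficient is zero too.
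\end{proof}

\section{Comparison}
We first explain how the self-orthogonality statements of \cite{WWFL} follow from ours.
\begin{itemize}
\item For odd $p$, Conditions I and II give a weakly regular $F$ with $n\geq2m+2$. Theorem \ref{th:bound} uses only these two facts. So the dual-bent property, the homogeneity, the common sign, and the restrictions $t\leq n/2$ and $t\mid m$ can be deleted from the self-orthogonality assertions of \cite[Theorems 1, 2]{WWFL}. For $p\geq5$, weak regularity can be deleted as well.
\item For $p=2$, Conditions I and II give a vectorial dual-bent $F$ with $2\leq m<n/2$. Corollary \ref{co:dual} needs nothing more. In particular, it removes the restriction $m+t<n/2$ of Condition II. For $n\geq2m+4$, bentness is enough.
\item Condition III gives a weakly regular $F$ with $p$ odd and $n\geq3m$. Then $\Delta\geq2$ unless $(p,n,m)=(3,3,1)$, which is exactly the case excluded there. In \cite[Theorems 6--8]{WWFL}, $I$ is a single point or a multiplicative coset, sometimes with $t=m$ and homogeneity of degree $2$. Theorem \ref{th:bound} covers every $I$ and every $t$, and replaces $n\geq3m$ by the second row of Table \ref{tab}.
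\end{itemize}

The later criteria do not give the exact range. The criterion of \cite{PWH} for $q>3$ needs a defining set invariant under a group of scalars, while ours need have no symmetry. The defining-set codes of \cite{WWF} come from $\F_p$-valued functions with a homogeneity property and a bent dual.

The criteria of \cite{LH,HX} need divisible weights. For $t=1$, the weight of $c_{\alpha,\beta}$ is congruent to $\sum_{x\in D}(\alpha\cdot x+\beta)^{p-1}$ modulo $p$. By Proposition \ref{pr:rm} (ii), all weights are therefore divisible by $p$ if and only if $\rho(D)\geq p$. For odd $p$ this holds for all $D_{F,I}$ once $n\geq2m+3$. But for $p\geq7$, $n=2m+1$, and for $p\geq5$, $n=2m+2$, Lemma \ref{le:nwr} gives $3\leq\rho(D_{F,0})\leq p-1$. These codes are self-orthogonal without being $p$-divisible.

Finally, the first inequality of Theorem \ref{th:bound} can be written as
\[
\deg(\delta_I\circ F)\leq\tfrac12(p-1)n+\deg\delta_I .
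\]
For $m=n$ it is contained in the bound of Beierle and Beyne \cite{BB}, and for $p=2$ it is of the Canteaut--Videau type \cite{CV}. The gain of one for weakly regular functions parallels the gain in Hou's bound \cite{Hou}. Theorem \ref{th:min} shows that, for odd $p$ and $|I|=1$, this degree bound is attained for every $n>2m$.

\section{Applications in LCD codes and quantum codes}
The constructions of \cite[Section VII]{WWFL} now apply throughout the ranges of Table \ref{tab}.

\begin{theorem}\label{th:app}
Let $F$ be vectorial bent with $\Delta\geq3$, or weakly regular vectorial bent with $\Delta=2$. Let $I\neq\emptyset$, $N=|D_{F,I}|$ and $r=n/t$.

$\mathrm{(i)}$ If $F(0)\notin I$, there is an $[N+r+1,N,d]_q$ LCD code with $d\geq3$, and it is at least almost optimal.

$\mathrm{(ii)}$ If $r\geq2$, there is a pure $[[N,N-r-2,3]]_q$ quantum code, and it is at least almost optimal among pure codes.
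\end{theorem}

\begin{proof}
(i) We use Massey's construction \cite{Ma}. Let $M$ have columns $(x,1)^T$, $x\in D_{F,I}$, and let $H=[I_{r+1},M]$. By Theorem \ref{th:bound}, $MM^T=0$, so $HH^T=I_{r+1}$. Thus the code with parity-check matrix $H$ is LCD. Since $0\notin D_{F,I}$, the columns of $H$ are pairwise independent. Distance at least $5$ is excluded by (\ref{eq:ham}) and Proposition \ref{pr:hamming}.

(ii) Apply Proposition \ref{pr:steane} to $C_1=C_{D_{F,I}}^\perp$ and $C_2=\{\mathbf1\}^\perp$. Here $d_1\geq3$ and $d_2=2$. By (\ref{eq:ham}), $\binom N2(q^2-1)^2>q^{r+2}$, which excludes pure codes of distance at least $5$.
\end{proof}

\section{Conclusion}
We have shown that self-orthogonality of the codes $C_{D_{F,I}}$ is a consequence of bentness in an exactly determined range.

(1) Table \ref{tab} gives this range for all vectorial bent functions and for the weakly regular ones. Theorem \ref{th:class} (i) gives it for $k$-orthogonality over the class of all vectorial bent functions.

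(2) For $m<n/2$ and $t=1$, Corollary \ref{co:iff} decides self-orthogonality for each pair $(F,I)$. For odd $p$ and $n=2m$, individual functions can still give only self-orthogonal codes (Theorem \ref{th:half}).

(3) In the ranges of Table \ref{tab}, the codes have dimension $\frac nt+1$. Their duals and the derived LCD codes and quantum codes are at least almost optimal.

We have bounded the minimum distance but have not determined weight distributions; for those, the stronger hypotheses of \cite{WWFL} remain useful. We also leave open whether the bound $\Delta+1$ for weakly regular functions is attained for every odd $n>2m$. This matters only for $k$-orthogonality with $k\geq3$.

\section{Appendix}

\subsection{The proof of Lemma \ref{le:quad}}
For an affine bijection $T=(T_1,\dots,T_n):\F_{p^n}\to\F_p^n$, let
\[
F(x)=(T_1(x^2),\dots,T_m(x^2)).
\]
Each component is $Tr_1^n(\gamma x^2)$ plus a constant, with $\gamma\neq0$. So $F$ is weakly regular vectorial bent. For every $g:\F_p^n\to\F_p$,
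\begin{equation}\label{eq:sq}
\sum_xg(T(x^2))=\sum_u(1+\eta_n(u))\,g(T(u)).
\end{equation}
By Proposition \ref{pr:pair}, if $\deg g\geq n(p-1)/2$, we can choose $T$ so that this sum is nonzero.

(i) Take $g(w)=\delta_0(w_1,\dots,w_m)$, of degree $m(p-1)\geq n(p-1)/2$. The left side of (\ref{eq:sq}) is $|D_{F,0}|$ modulo $p$.

(ii) Take $g(w)=\delta_0(w_1,\dots,w_m)\,w_{m+1}$, of degree $2m+1=n(p-1)/2$. The left side of (\ref{eq:sq}) is the sum over $D_{F,0}$ of $T_{m+1}(x^2)$, a function of degree at most $2$. $\hfill\blacksquare$

\subsection{The proof of Lemma \ref{le:mm}}
Put $r=n/2$ and fix a linear surjection $A:\F_{p^r}\to V_m$. For a permutation $\sigma$ of $\F_{p^r}$, let $F^\sigma(x,y)=A(x\sigma(y))$. Its components are Maiorana--McFarland functions, so it is weakly regular vectorial bent.

The function $\delta_I\circ A$ has degree $m(p-1)-\rho(I)$, which is at least $1$ because $I$ is proper and nonempty. By Proposition \ref{pr:rm} (i), there is $P:\F_{p^r}\to\F_p$ of degree $\Delta+\rho(I)<r(p-1)$ such that
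\[
\phi(z)=\sum_xP(x)\delta_I(A(xz))
\]
satisfies $\phi(1)\neq0$. Also $\phi(0)=\delta_I(0)\sum_xP(x)=0$.

Choose a linear $\ell:\F_{p^r}\to\F_p$ with $\ell(1)=1$. The sum of $P(x)\ell(y)$ over $D_{F^\sigma,I}$ is $\sum_y\ell(y)\phi(\sigma(y))$. Its values for $\sigma$ the identity and for $\sigma$ the transposition of $0$ and $1$ differ by $\phi(1)-\phi(0)\neq0$. So one of these two functions has $\rho(D_{F^\sigma,I})\leq\Delta+\rho(I)+1$. $\hfill\blacksquare$

\subsection{The proof of Lemma \ref{le:nwr}}
\emph{Case 1: $2m<n\leq3m$.} We use the semi-direct sum of \c{C}e\c{s}melio\u{g}lu, Meidl and Pott \cite{CMP16,CMP20}. Fix an $\F_p$-basis of $\F_{p^m}$, and let $U$ be the span of its first $n-2m$ elements. For an affine bijection $T=(A,B):\F_{p^{n-m}}\to\F_{p^m}\times U$, define
\begin{equation}\label{eq:semi}
F(x,y)=A(x^2)-\big(y+B(x^2)\big)^2,\qquad x\in\F_{p^{n-m}},\ y\in\F_{p^m}.
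\end{equation}
For $c\neq0$, the substitution $w=y+B(x^2)$ gives
\[
W_{F_c}(a,b)=\sum_w\zeta^{-Tr_1^m(cw^2+bw)}\ \sum_x\zeta^{Tr_1^m(cA(x^2)+bB(x^2))-\langle a,x\rangle}.
\]
Since $T$ is onto and $c\neq0$, the affine function $u\mapsto Tr_1^m(cA(u)+bB(u))$ is not constant. It therefore equals $Tr_1^{n-m}(\gamma u)$ plus a constant, with $\gamma\neq0$. The two sums have absolute values $p^{m/2}$ and $p^{(n-m)/2}$. Hence $F$ is vectorial bent for every $T$.

Since $\Delta\leq(p-1)(n-2m)$, there is a reduced monomial $P(y)=y^e$ of degree $\Delta$ in the first $n-2m$ coordinates of $y$. Define $\Psi:\F_{p^m}\times U\to\F_p$ by
\[
\Psi(v,s)=\sum_{w\in\F_{p^m},\ w^2=v}P(w-s).
\]
As a reduced polynomial in the coordinates of $s$, it has coefficient $(-1)^\Delta(1+\eta_m(v))$ at $s^e$. Therefore
\[
\deg\Psi\geq\Delta+\tfrac12m(p-1)=\tfrac12(n-m)(p-1).
\]
On the other hand,
\[
\sum_{(x,y)\in D_{F,0}}P(y)=\sum_{u\in\F_{p^{n-m}}}(1+\eta_{n-m}(u))\,\Psi(T(u)).
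\]
The degrees of $1+\eta_{n-m}$ and $\Psi$ add up to at least $(n-m)(p-1)$, and $\Psi$ does not depend on $T$. By Proposition \ref{pr:pair}, the sum is nonzero for some $T$.

\emph{Case 2: $n>3m$.} We use the generalized Maiorana--McFarland construction \cite{CMP13}. Write $n=n'+2r$ with $n'\in\{m,m+1\}$. Then $r\geq m$ and $n'\leq2m$. Choose $Q:V_m\to\F_p$ of degree $n'(p-1)/2$. Apply Proposition \ref{pr:pair} to $\eta_{n'}$ and the composition of $Q$ with a linear surjection $V_{n'}\to V_m$. This gives an affine surjection $A:\F_{p^{n'}}\to V_m$ with $\sum_u\eta_{n'}(u)Q(A(u))\neq0$. Define $\psi:V_m\to\F_p$ by
\[
\psi(v)=\sum_{A(u)=v}\eta_{n'}(u).
\]
Then $\sum_v\psi(v)Q(v)\neq0$, so $\deg\psi\geq(p-1)(m-\frac{n'}2)$.

Fix a linear surjection $A':\F_{p^r}\to V_m$. The function $y\mapsto\psi(-A'(y))$ has the same degree as $\psi$. So there is $P:\F_{p^r}\to\F_p$ with
\[
\deg P\leq(p-1)\Big(r-m+\frac{n'}2\Big)=\Delta,\qquad\sum_yP(y)\psi(-A'(y))\neq0 .
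\]
For $\lambda:\F_{p^r}\to\F_{p^{n'}}^*$, let
\[
F^\lambda(x,y,z)=A(\lambda(z)x^2)+A'(yz),\qquad x\in\F_{p^{n'}},\ y,z\in\F_{p^r}.
\]
In the Walsh transform of a component, the sum over $y$ equals $p^r$ for one value of $z$ and vanishes for all others. The remaining sum over $x$ has absolute value $p^{n'/2}$. Thus $F^\lambda$ is vectorial bent.

Let $\lambda_0$ be identically $1$. Let $\lambda_1$ agree with $\lambda_0$ except that $\lambda_1(1)$ is a non-square. The two zero sets differ only where $z=1$. The equation $\lambda(1)x^2=u$ has $1+\eta_{n'}(\lambda(1))\eta_{n'}(u)$ solutions, so
\[
\sum_{D_{F^{\lambda_0},0}}P(y)-\sum_{D_{F^{\lambda_1},0}}P(y)=2\sum_yP(y)\psi(-A'(y))\neq0 .
\]
Hence one of $F^{\lambda_0}$ and $F^{\lambda_1}$ has the required property. $\hfill\blacksquare$

\end{document}
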